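\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}[1]{\|#1\|_{\dot H^s}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof for the fractional Lane-Emden equation]{A short proof of the Liouville theorem for the fractional Lane-Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'avila, Dupaigne and Wei classified the solutions of
$$(-\Delta)^s u=|u|^{p-1}u\quad\text{in $\R^n$}$$
that are stable outside a compact set. We prove their theorem without the extension problem, a monotonicity formula or a blow-down argument.
\end{abstract}

\maketitle

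\section{Introduction}

Two exponents govern the Lane-Emden equation $-\Delta u=|u|^{p-1}u$ in $\R^n$. Below the Sobolev exponent, positive solutions do not exist, by the theorem of Gidas and Spruck \cite{gs}. Below the larger exponent of Joseph and Lundgren \cite{jl}, Farina \cite{f} showed that a solution which is stable outside a compact set must vanish, unless $p$ is exactly the Sobolev exponent.

This note concerns the nonlocal counterpart of Farina's theorem. Let $n\ge1$, $0<s<1$, $p>1$, and consider
\begin{equation}\label{eq}
(-\Delta)^s u=|u|^{p-1}u\quad\text{in $\R^n$.}
\end{equation}
Solutions are understood pointwise. They belong to $C^{2\sigma}_{loc}(\R^n)$ for some $\sigma\in(s,1)$ and satisfy
\begin{equation}\label{tail}
\int_{\R^n}\frac{|u(y)|}{(1+|y|)^{n+2s}}\,dy<+\infty.
\end{equation}
They may change sign and need not be bounded. The operator is
$$
(-\Delta)^su(x)=\mathrm{p.v.}\int_{\R^n}(u(x)-u(y))K(x-y)\,dy,\qquad K(z)=c_{n,s}|z|^{-n-2s},
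$$
with $c_{n,s}$ chosen so that its symbol is $|\xi|^{2s}$. We write
$$
d\mu=\tfrac12K(x-y)\,dx\,dy,\qquad
\langle g,h\rangle=\iint(g(x)-g(y))(h(x)-h(y))\,d\mu,
$$
and $\hs{g}^2=\langle g,g\rangle$. A solution is \emph{stable} if
\begin{equation}\label{stab}
p\int_{\R^n}|u|^{p-1}\varphi^2\,dx\le\hs{\varphi}^2
\end{equation}
for all $\varphi\in C^1_c(\R^n)$. It is \emph{stable outside a compact set} if, for some $R_0\ge0$, this holds for all $\varphi\in C^1_c(\R^n\setminus\overline{B_{R_0}})$. Set $p_S(n)=\frac{n+2s}{n-2s}$ if $n>2s$, and $p_S(n)=+\infty$ otherwise. We give a new proof of the following result.

\begin{theorem}[D\'avila, Dupaigne and Wei \cite{ddw}]\label{main}
Let $u$ be a solution of \eqref{eq}, stable outside a compact set.
\begin{itemize}
\item We have $u\equiv0$ when $1<p<p_S(n)$, and also when $p>p_S(n)$ and
\begin{equation}\label{cond}
p\,\frac{\Gamma(\frac n2-\frac{s}{p-1})\,\Gamma(s+\frac{s}{p-1})}{\Gamma(\frac{s}{p-1})\,\Gamma(\frac{n-2s}{2}-\frac{s}{p-1})}>\frac{\Gamma(\frac{n+2s}{4})^2}{\Gamma(\frac{n-2s}{4})^2}.
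\end{equation}
\item When $p=p_S(n)$, we have $\hs{u}^2=\int_{\R^n}|u|^{p+1}<+\infty$, and $u\equiv0$ if $u$ is stable.
\end{itemize}
\end{theorem}

\begin{rmk}
Two classical facts explain \eqref{cond}. For $n>2s$ and $|a|<\frac{n-2s}2$, let
$$
\lambda(a)=2^{2s}\,\frac{\Gamma(\frac{n+2s+2a}{4})\,\Gamma(\frac{n+2s-2a}{4})}{\Gamma(\frac{n-2s+2a}{4})\,\Gamma(\frac{n-2s-2a}{4})},
$$
an even continuous function of $a$. The first fact is the formula
\begin{equation}\label{power}
(-\Delta)^s|x|^{-\frac{n-2s}2+a}=\lambda(a)\,|x|^{-\frac{n-2s}2+a-2s}\quad\text{for $x\ne0$,}
\end{equation}
see e.g.\ \cite[Lemma 3.1]{fall}. The second is Hardy's inequality in the form due to Herbst \cite{herbst}:
\begin{equation}\label{hardy}
\lambda(0)\int_{\R^n}\frac{\varphi^2}{|x|^{2s}}\,dx\le\hs{\varphi}^2\quad\text{for all $\varphi\in H^s(\R^n)$.}
\end{equation}
Throughout the paper we put
$$
\alpha=\frac{n-2s}2-\frac{2s}{p-1},\qquad\text{so that}\quad 2\alpha=n-2s\frac{p+1}{p-1}.
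$$
Then $p>p_S(n)$ means $\alpha>0$, and in that case \eqref{cond} reads $p\lambda(\alpha)>\lambda(0)$. If $p>p_S(n)$ and \eqref{cond} fails, positive stable solutions exist \cite[Theorem 1.2]{ddw}, so the condition is sharp.
\end{rmk}

The difficult case is $p>p_S(n)$. In \cite{ddw}, the solution is extended to a half-space as in \cite{cs}, energy estimates and a monotonicity formula are proved for the extension, a blow-down limit is shown to be homogeneous, and stable homogeneous solutions are ruled out by an analysis on the half-sphere. The same scheme was adapted to higher order operators by Fazly and Wei \cite{fw} and by Luo, Wei and Zou \cite{lwz}. It was applied to weighted equations by Hasegawa, Ikoma and Kawakami \cite{hik} and recently by Fourti, Selmi and Zaidi \cite{fsz}. We know of no earlier proof of Theorem \ref{main} that avoids it. Here, all of these steps are replaced by one linear inequality, whose proof takes a few lines.

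\begin{theorem}\label{weighted}
Let $0<a<\frac{n-2s}2$, $R>0$ and $\eta(x)=\min\{1,(R/|x|)^a\}$. Every measurable function $v$ satisfies
$$
\iint|v(x)v(y)|\,(\eta(x)-\eta(y))^2\,d\mu\le(\lambda(0)-\lambda(a))\int_{\R^n}\frac{v^2\eta^2}{|x|^{2s}}\,dx.
$$
\end{theorem}

The left-hand side is the error produced by testing stability with $v\eta$, where $v$ is the solution cut off near the origin. By Hardy's inequality, this error can be absorbed as soon as $p\lambda(a)>\lambda(0)$. Taking $a$ slightly larger than $\alpha$ and letting $R\to+\infty$, we find that $u$ has finite energy. Pohozaev's identity then settles the supercritical case just as it does the subcritical one.

This is an estimate of Agmon type \cite{agmon}: in the presence of a Hardy inequality, a solution which does not grow too fast must decay. Nonlocal versions of that principle were proved by Klein, L\'eonard and Rosenberger \cite{klr} for jump processes, and by Keller and Pogorzelski \cite{kp} on graphs. Theorem \ref{weighted} is a Schur test against $|x|^{-\frac{n-2s}2}$, the function behind the ground state representation of Frank, Lieb and Seiringer \cite{fls}. Our test function also has a precedent in \cite[Section 5]{ddw}, where the one used for homogeneous solutions has trace $u|x|^{-\alpha}$, up to a cut-off. Finally, the plan of deriving decay from stability and then using a Pohozaev identity goes back to Farina \cite{f}, who obtains the decay by testing with powers of $u$.

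Section \ref{s:energy} contains the energy estimates, and Section \ref{s:sub} treats $p\le p_S(n)$. Both correspond to parts of \cite{ddw}, but we give complete proofs. Theorem \ref{weighted} is proved in Section \ref{s:weighted} and applied in Section \ref{s:super}. The only results we quote are \eqref{power}, \eqref{hardy} and the interior Schauder estimate.

\section{Energy estimates}\label{s:energy}

We first recall how to integrate by parts. Let $K_\eps(z)=c_{n,s}(|z|^2+\eps^2)^{-\frac{n+2s}2}$. If $g\in C^{2\sigma}_{loc}(\R^n)$ satisfies \eqref{tail}, then
\begin{align*}
L_\eps g(x)&:=\int(g(x)-g(y))K_\eps(x-y)\,dy\\
&\phantom{:}=\frac12\int(2g(x)-g(x+z)-g(x-z))K_\eps(z)\,dz
\end{align*}
is locally bounded uniformly in $\eps$, and tends to $(-\Delta)^sg(x)$ as $\eps\to0$. Symmetrizing $\int\varphi L_\eps g$ and using dominated convergence, we get
\begin{equation}\label{green}
\int\varphi\,(-\Delta)^sg\,dx=\langle g,\varphi\rangle
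\end{equation}
for every compactly supported $\varphi$ which is H\"older continuous of some exponent larger than $s$. Such a $\varphi$ lies in $H^s(\R^n)$. By mollification, it is admissible in \eqref{stab} if its support avoids $\overline{B_{R_0}}$.

From now on, $u$ is as in Theorem \ref{main}. Fix a smooth $\chi:\R^n\to[0,1]$ which vanishes on $B_{R_0+1}$ and equals $1$ outside $B_{R_0+2}$. Put $v=\chi u$ and
\begin{align*}
I(\eta)&=\iint|v(x)v(y)|\,(\eta(x)-\eta(y))^2\,d\mu,\\
E(R)&=\int_{B_R}|v|^{p+1}\,dx+\iint_{B_R\times B_R}(v(x)-v(y))^2\,d\mu.
\end{align*}
We say that $u$ has \emph{finite energy} if $\hs{u}^2+\int|u|^{p+1}<+\infty$. Since $u-v\in C^{2\sigma}_c(\R^n)$, this is the case whenever $E(R)$ is bounded. Constants $C$ may depend on $u$, but never on $R$ or $\eta$.

The first lemma is the computation of \cite[Lemma 2.1]{ddw}, except that we keep the product $v(x)v(y)$ intact.

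\begin{lemma}\label{cacc}
There is a constant $M$ such that, for every compactly supported Lipschitz function $\eta:\R^n\to[0,1]$,
\begin{equation}\label{basic}
(p-1)\int|v|^{p+1}\eta^2\,dx\le\Big(1-\frac1p\Big)\hs{v\eta}^2\le M+I(\eta).
\end{equation}
In particular, if $\eta$ is equal to a constant $c\ge\frac12$ on $B_R$, then
\begin{equation}\label{EI}
E(R)\le C(1+I(\eta)).
\end{equation}
\end{lemma}

\begin{proof}
We have $(-\Delta)^sv=|u|^{p-1}v+f$, where $f=|u|^{p-1}(u-v)-(-\Delta)^s(u-v)$. As $u-v\in C^{2\sigma}_c(\R^n)$, we have $|f|\le C(1+|x|)^{-n-2s}$, so $M=\int|fv|$ is finite by \eqref{tail}. Expanding the square and applying \eqref{green},
\begin{align*}
\hs{v\eta}^2&=\langle v,v\eta^2\rangle+\iint v(x)v(y)(\eta(x)-\eta(y))^2\,d\mu\\
&\le\int|u|^{p-1}v^2\eta^2\,dx+M+I(\eta).
\end{align*}
On the other hand, $|v|\le|u|$ and stability give
$$
\int|v|^{p+1}\eta^2\,dx\le\int|u|^{p-1}v^2\eta^2\,dx\le\frac1p\hs{v\eta}^2.
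$$
Both inequalities in \eqref{basic} follow.
\end{proof}

\begin{lemma}\label{growth}
For all $R\ge1$, we have $E(R)\le C(1+R^{2\alpha})$.
\end{lemma}

\begin{proof}
We first bound $E(R)$ in terms of the tail
$$
T(R)=\int\frac{|v(y)|}{(R+|y|)^{n+2s}}\,dy,
$$
which is finite and nonincreasing in $R$, and then we bound the tail.

\smallskip
\noindent{\bf Step 1.} Let $m=\max\{n,\frac2{p-1}\}$ and
$$
\zeta(x)=\min\{1,(2-|x|/R)_+\},\qquad\eta=\zeta^{m+1},\qquad w=|v|\zeta^m.
$$
Then $w$ vanishes outside $B_{2R}$ and $w^{p+1}\le|v|^{p+1}\eta^2$. Write $\delta=|\zeta(x)-\zeta(y)|$. Since $\delta\le\min\{1,|x-y|/R\}$ and $m+2\ge n+2s$, we have for $|x|\le2R$
$$
\int\delta^2K(x-y)\,dy\le CR^{-2s},\qquad
\delta^{m+2}K(x-y)\le\frac{C}{\max\{R,|x-y|\}^{n+2s}}\le\frac{C}{(R+|y|)^{n+2s}}.
$$
By symmetry, $I(\eta)$ is twice the integral over the set where $\zeta(x)>\zeta(y)$. On this set,
$$
(\eta(x)-\eta(y))^2\le(m+1)^2\zeta(x)^{2m}\delta^2\le C\zeta(x)^m\big(\zeta(y)^m+\delta^m\big)\delta^2.
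$$
Using $2w(x)w(y)\le w(x)^2+w(y)^2$ and then Young's inequality on $B_{2R}$, we obtain
\begin{align*}
I(\eta)&\le C\iint w(x)w(y)\,\delta^2\,d\mu+C\iint w(x)|v(y)|\,\delta^{m+2}\,d\mu\\
&\le CR^{-2s}\int w^2\,dx+CT(R)\int w\,dx\\
&\le\frac{p-1}2\int|v|^{p+1}\eta^2\,dx+CR^{2\alpha}+CR^nT(R)^{\frac{p+1}p}<+\infty.
\end{align*}
By \eqref{basic}, the first term of the last line is at most $\frac12(M+I(\eta))$. We absorb it and apply \eqref{EI}. With $\gamma=\min\{\frac n{p+1},\frac{2s}{p-1}\}$, so that $R^{n-(p+1)\gamma}=\max\{1,R^{2\alpha}\}$, the result is
\begin{equation}\label{ET}
E(R)\le CR^n\big(R^{-\gamma}+T(R)^{1/p}\big)^{p+1}\quad\text{for all $R\ge1$.}
\end{equation}

\noindent{\bf Step 2.} For $r\ge R$, H\"older's inequality, \eqref{ET} and the monotonicity of $T$ give $r^{-n}\int_{B_r}|v|\le C(R^{-\gamma}+T(R)^{1/p})$. Hence
$$
T(R)\le C\sum_{k\ge0}(2^kR)^{-n-2s}\int_{B_{2^kR}}|v|\,dx\le CR^{-2s}\big(R^{-\gamma}+T(R)^{1/p}\big).
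$$
Since $(p-1)\gamma\le2s$, the number $\tau=R^\gamma T(R)^{1/p}$ satisfies $\tau^p\le C(1+\tau)$. Thus $\tau\le C$, and \eqref{ET} becomes $E(R)\le CR^{n-(p+1)\gamma}$.
\end{proof}

\section{The subcritical and critical cases}\label{s:sub}

If $p\le p_S(n)$, then $\alpha\le0$, and $u$ has finite energy by Lemma \ref{growth}. In this range, Theorem \ref{main} is therefore a consequence of the next lemma, which holds for all $p>1$.

\begin{lemma}\label{finite}
Suppose that $u$ has finite energy. Then $\hs{u}^2=\int|u|^{p+1}$. Moreover, $u\equiv0$ if $u$ is stable or if $p\ne p_S(n)$.
\end{lemma}

The lemma rests on the fractional Pohozaev identity, for which see Ros-Oton and Serra \cite{rs2}. We derive the identity with a vector field, as in \cite{dfw,amb}.

\begin{proof}
\noindent{\bf Step 1.} There are $\varphi_k\in C^\infty_c(\R^n)$ with $\hs{u-\varphi_k}+\|u-\varphi_k\|_{L^{p+1}}\to0$.

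Let $g_\eps=\max\{-\eps,\min\{u,\eps\}\}$. Since $|g_\eps|\le|u|$ and $|g_\eps(x)-g_\eps(y)|\le|u(x)-u(y)|$, dominated convergence shows that $g_\eps\to0$ in both norms as $\eps\to0$. Also $(u-g_\eps)^2\le\eps^{1-p}|u|^{p+1}$. So $u-g_\eps$ lies in $H^s\cap L^{p+1}$, and it can be approximated in that space by cutting off and mollifying.

Passing to the limit in $\langle u,\varphi_k\rangle=\int|u|^{p-1}u\varphi_k$ gives
\begin{equation}\label{nehari}
\hs{u}^2=\int|u|^{p+1}\,dx.
\end{equation}
If $u$ is stable, passing to the limit in \eqref{stab} gives $p\int|u|^{p+1}\le\hs{u}^2$, whence $u\equiv0$.

\smallskip
\noindent{\bf Step 2.} $u\in C^1(\R^n)$.

The interior Schauder estimate \cite[Corollary 2.4]{rs1} states that, if $g$ is smooth, $\beta>0$, and neither $\beta$ nor $\beta+2s$ is an integer, then
$$
\|g\|_{C^{\beta+2s}(\overline{B_{1/2}})}\le C\Big(\|g\|_{C^\beta(\overline{B_2})}+\|(-\Delta)^sg\|_{C^\beta(\overline{B_2})}+\int\frac{|g(y)|\,dy}{(1+|y|)^{n+2s}}\Big).
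$$
If $u\in C^\beta_{loc}$ for such a $\beta<1$, then $|u|^{p-1}u\in C^\beta_{loc}$. Applying the estimate to mollified translates of $u$, we get $u\in C^{\beta+2s}_{loc}$. Finitely many iterations prove the claim.

\smallskip
\noindent{\bf Step 3.} Pohozaev's identity.

Let $X\in C^\infty_c(\R^n;\R^n)$. For each $y$,
$$
\int\dv_x\big[(u(x)-u(y))^2K_\eps(x-y)X(x)\big]\,dx=0.
$$
Expand the divergence, integrate in $y$, and symmetrize the term containing $\nabla K_\eps$. All the integrals converge absolutely, and we find
\begin{multline*}
\int(X\cdot\nabla u)\,L_\eps u\,dx
=\frac12\iint(u(x)-u(y))^2K_\eps(x-y)\\
\times\Big[\frac{n+2s}2\,\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2+\eps^2}-\dv X(x)\Big]\,dx\,dy.
\end{multline*}
The bracket is bounded by $C\|\nabla X\|_{L^\infty}$, so dominated convergence applies to the right-hand side as $\eps\to0$. The left-hand side tends to
$$
\int(X\cdot\nabla u)\,|u|^{p-1}u\,dx=-\frac1{p+1}\int|u|^{p+1}\dv X\,dx.
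$$
Now take $X(x)=x\,\psi(x/R)$, where $\psi\in C_c^\infty(\R^n)$ equals $1$ near the origin. Then $\|\nabla X\|_{L^\infty}$ does not depend on $R$. Letting $R\to+\infty$, again by dominated convergence,
$$
-\frac n{p+1}\int|u|^{p+1}\,dx=\Big(\frac{n+2s}2-n\Big)\hs{u}^2.
$$
In view of \eqref{nehari}, either $u\equiv0$ or $\frac n{p+1}=\frac{n-2s}2$. The latter means $p=p_S(n)$.
\end{proof}

\section{The weighted inequality}\label{s:weighted}

\begin{proof}[Proof of Theorem \ref{weighted}]
Write $d=\frac{n-2s}2$, $t=|y|/|x|$ and $w=|v|\eta$. The ratio $\eta(x)/\eta(y)$ lies between $1$ and $t^a$, so
$$
\frac{(\eta(x)-\eta(y))^2}{\eta(x)\eta(y)}=\frac{\eta(x)}{\eta(y)}+\frac{\eta(y)}{\eta(x)}-2\le t^a+t^{-a}-2.
$$
Furthermore, $2w(x)w(y)\le t^{-d}w(x)^2+t^dw(y)^2$. Exchanging $x$ and $y$ turns $t$ into $1/t$, so these two terms contribute equally, and
$$
\iint|v(x)v(y)|(\eta(x)-\eta(y))^2\,d\mu\le\iint w(x)^2\,t^{-d}(t^a+t^{-a}-2)\,d\mu.
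$$
We compute the integral in $y$. Formula \eqref{power} says that
$$
\mathrm{p.v.}\int(1-t^{-d+b})K(x-y)\,dy=\lambda(b)|x|^{-2s}\quad\text{for $|b|<d$.}
$$
Since $t^{-d}(t^a+t^{-a}-2)=2(1-t^{-d})-(1-t^{-d+a})-(1-t^{-d-a})$ and $\lambda$ is even,
\[
\frac12\int t^{-d}(t^a+t^{-a}-2)K(x-y)\,dy=(\lambda(0)-\lambda(a))\,|x|^{-2s}.\qedhere
\]
\end{proof}

\section{The supercritical case}\label{s:super}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $p>p_S(n)$ satisfy \eqref{cond}, so that $0<\alpha<\frac{n-2s}2$ and $p\lambda(\alpha)>\lambda(0)$. By continuity, we can fix $a$ such that
$$
\alpha<a<\frac{n-2s}2\qquad\text{and}\qquad p\lambda(a)>\lambda(0).
$$
For $R\ge1$, let
$$
\eta(x)=\min\{1,(R/|x|)^a\},\qquad H(R)=\int\frac{v^2\eta^2}{|x|^{2s}}\,dx.
$$

\noindent{\bf Step 1.} $H(R)$ is finite.

By H\"older's inequality and Lemma \ref{growth}, $\int_{B_r}v^2\le Cr^{n-\frac{4s}{p-1}}=Cr^{2\alpha+2s}$ for $r\ge1$. Since $v$ vanishes on $B_1$ and $a>\alpha$, summing over dyadic annuli gives
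$$
H(R)\le CR^{2a}\sum_{k\ge0}2^{2k(\alpha-a)}<+\infty.
$$

\noindent{\bf Step 2.} $H(R)$ is bounded independently of $R$.

For $0<\eps<1$, the function $\eta_\eps=(\eta-\eps)_+$ is Lipschitz and compactly supported, and $I(\eta_\eps)\le I(\eta)$. Applying in turn \eqref{hardy}, \eqref{basic} and Theorem \ref{weighted},
$$
\Big(1-\frac1p\Big)\lambda(0)\int\frac{v^2\eta_\eps^2}{|x|^{2s}}\,dx\le M+I(\eta)\le M+(\lambda(0)-\lambda(a))H(R).
$$
As $\eps\downarrow0$, the integral on the left increases to $H(R)$. By Step 1 we may subtract, and so
$$
\Big(\lambda(a)-\frac{\lambda(0)}p\Big)H(R)\le M.
$$
The coefficient on the left is positive by the choice of $a$.

\smallskip
\noindent{\bf Step 3.} $u\equiv0$.

The function $\eta_{1/2}$ equals $\frac12$ on $B_R$. By \eqref{EI}, Theorem \ref{weighted} and Step 2,
$$
E(R)\le C(1+I(\eta_{1/2}))\le C(1+I(\eta))\le C(1+H(R))\le C
$$
for all $R\ge1$. Thus $u$ has finite energy, and it vanishes by Lemma \ref{finite}.
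\end{proof}

\end{document}
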